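\documentclass[11pt]{article}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Strict convexity of the surface tension\\ beyond stochastic monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove strict convexity of the surface tension, in every dimension and at every allowable slope, for a class of integer-valued Lipschitz random surfaces which need be neither stochastically monotone nor integrable. The class consists of small perturbations, of either sign, of submodular potentials. We impose one combinatorial condition: the perturbation may couple two local moves only if the Lipschitz constraint already couples them within a bounded box. This covers the dimer model with a weakly repulsive plaquette interaction, which therefore has a unique limit shape in general domains. It also covers every finite-range perturbation after it is switched off on nearly frozen patches. The five-vertex model shows that the condition cannot be omitted. The proof rests on two exact statements about these models, valid once the perturbation is removed near the boundary. First, the FKG inequality holds, although the FKG lattice condition may fail. Second, the lattice condition itself is restored by adding independent noise to the heights. This provides a relaxed form of monotonicity of the kind sought by Lammers and Tassy.
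\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preface}

A random height function on a large domain stays close to a profile $f$ which minimizes $\int\sigma(\nabla f)$, where $\sigma$ is the surface tension of the model. If $\sigma$ is strictly convex, then there is a single such profile, the limit shape. If $\sigma$ has an affine piece, then different slopes can coexist and the variational principle may leave the profile undetermined.

For discrete surfaces, strict convexity has been obtained in three ways. The first is to compute $\sigma$, as Cohn, Kenyon, and Propp did for domino tilings~\cite{CKP}. The second is to exploit an order structure. Sheffield treated convex nearest-neighbor potentials~\cite{S05}. Lammers and Tassy treated Lipschitz models which are stochastically monotone, with an extra hypothesis on extremal slopes in the discrete case~\cite{LT}. The third is to expand around a solvable model. The renormalization group analysis of Giuliani, Mastropietro, and Toninelli describes weakly interacting planar dimers in great detail~\cite{GMT17,GMT20}, but the permitted strength of the interaction depends on the slope. There are also perturbative results for real-valued surfaces with non-convex potentials~\cite{CDM,AKM}.

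Of the three approaches, only the second applies in all dimensions, and it is fragile. Consider domino tilings with a weight $e^\lambda$ for each pair of dominoes forming a square. This model is monotone for $\lambda\geq0$ and for no $\lambda<0$. Lammers and Tassy ask how their monotonicity assumption can be weakened, and suggest that some non-monotone models may be monotone in a relaxed sense~\cite[Subsection~1.4]{LT}.

Smallness of the perturbation cannot be the whole answer. The five-vertex model with corner weight $r$ tends to the uniform lozenge model as $r\to1$, and yet its surface tension is affine on an open set for every $r<1$~\cite{dGKW}. In this article we give a condition which separates the two examples, and we prove strict convexity for all small perturbations which satisfy it.

\subsection{Description of the main results}

Formal statements are in Section~\ref{sec:main}. We consider functions $\phi:\Z^d\to\Z$ subject to a local Lipschitz constraint. The reference model is given by any submodular potential $\Phi$ in the class of~\cite{LT}. Its temperature is arbitrary and its range may be infinite. We add a periodic perturbation $W$ of finite range.

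A \emph{flip} raises the height at one vertex by one. Two flips are \emph{linked} in a box if they are joined by a chain of flips in that box, such that of any two successive flips in the chain, one is a prerequisite for the other. We call $W$ \emph{linked} if two flips interact through $W$ only when they are linked in a box of bounded size. This is a linear condition on $W$, which involves neither signs nor the potential $\Phi$.

\begin{theorem*}[strict convexity]
If $\Phi$ is submodular and $W$ is linked and sufficiently small, then the surface tension of $\Phi+W$ is strictly convex on the entire set of allowable slopes.
\end{theorem*}

The threshold does not depend on the slope. This matters for limit shapes, whose gradient typically comes arbitrarily close to frozen slopes. The theorem is derived from the following result. We \emph{trim} a finite-volume measure by deleting the terms of $W$ within a bounded distance of the boundary; this has no effect on the surface tension.

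\begin{theorem*}[relaxed monotonicity]
Under the same hypotheses, the trimmed measures satisfy the FKG inequality and are increasing in the boundary conditions. If an independent two-sided geometric variable is added to each height, then the resulting field satisfies the FKG lattice condition.
\end{theorem*}

These inequalities have no error term, in contrast with approximate FKG inequalities such as those in~\cite{MW}. They require no decay of correlations.

We give two families of linked perturbations. The first assigns a weight to each vertex at which the surface can be raised or lowered. For dimers this is the plaquette interaction of~\cite{GMT17}. In higher dimensions it includes graph homomorphisms from $\Z^d$ to $\Z$ with a penalty on local extrema. The second family consists of arbitrary local functions, multiplied by the indicator that the surface has some room to move.

\subsection{Ideas and strategy of the proof}

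The classical dynamical proofs of correlation inequalities use that Glauber dynamics preserves increasing functions~\cite{Holley,Harris}. In the spirit of Helffer and Sj\"ostrand~\cite{HS}, one may express this by saying that the discrete gradient of a function evolves by a nonnegative matrix, indexed by flips. A perturbation creates small negative entries. If it is linked, then each negative entry can be bypassed by a short path of positive entries. In numerical analysis, such matrices are shown to have a nonnegative resolvent by a factorization due to Bramble and Hubbard~\cite{BH} and Lorenz~\cite{Lorenz}.

For Glauber dynamics this argument is not uniform in the volume, because several prescribed updates rarely occur in a row. We therefore let a random walker choose the vertices to be updated. Any short sequence of nearby updates now has a probability of order one. Running the walker for a geometric time produces a kernel which preserves increasing functions, and the FKG inequality follows.

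The lattice condition fails because a surface can be conditioned so strongly that links are cut. A noisy observation cannot do this: it acts as a bounded external field, under which the FKG inequality persists. This gives the lattice condition for the noisy surface. Moreover, the inequality is \emph{strict} for two vertices at any distance, provided that the surface around them is not frozen. Two surfaces with different slopes drift apart over a bounded distance. Replacing both by their average therefore increases the weight by a factor exponential in the volume. The discrete Pr\'ekopa--Leindler inequality~\cite{KL,HKS} converts this into strict convexity. Neither cluster swapping nor the Burton--Keane argument is needed.

\subsection{Open questions}

We do not treat all small perturbations. It is natural to expect that an arbitrary small perturbation preserves strict convexity on a given compact set of allowable slopes, but we do not prove this. In particular, we handle the penalty on flat edges proposed in~\cite{LT} only after switching it off on nearly frozen patches.

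Our threshold for the size of the perturbation is very small, and it would be interesting to find the true range of the FKG inequality for repulsive dimers. Finally, we use submodularity of the reference potential, which is stronger than stochastic monotonicity, and we consider integer-valued Lipschitz functions only.

\section{The thermodynamical formalism}\label{sec:formalism}

We work in the integer-valued setting of~\cite{LT}. Fix $d\geq2$ and a full-rank sublattice $\mathcal L\subset\Z^d$; \emph{periodic} means $\mathcal L$-invariant. Write $\Pi_n:=[0,n)^d\cap\Z^d$. A \emph{box of side} $n$ is a translate of $\Pi_n$, and $\osc_Bf:=\max_Bf-\min_Bf$.

\subsection{Height functions and potentials}

Fix an integral \emph{local Lipschitz constraint}. This is a periodic function $q:\Z^d\times\Z^d\to\Z$ which vanishes on the diagonal, satisfies the triangle inequality and $q(x,y)+q(y,x)>0$ for $x\neq y$, and is the shortest-path quasimetric generated by its values on pairs with $\|x-y\|_1\leq R$. Here $R\geq1$ is fixed. Choose an integer $K$ with $q(x,y)\leq K\|x-y\|_1$.

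A function $\phi:\Lambda\to\Z$ is \emph{Lipschitz} if $\phi(y)-\phi(x)\leq q(x,y)$ for all $x,y\in\Lambda$. Write $\Omega_q(\Lambda)$ for the set of such functions, and $\Omega_q:=\Omega_q(\Z^d)$. Membership of $\Omega_q$ can be checked on pairs at distance at most $R$. Each $\phi\in\Omega_q(\Lambda)$ has a greatest and a least extension in $\Omega_q$, namely
\begin{equation}\label{eq:kirszbraun}
x\mapsto\min_{w\in\Lambda}\,(\phi(w)+q(w,x))\qquad\text{and}\qquad x\mapsto\max_{w\in\Lambda}\,(\phi(w)-q(x,w)).
\end{equation}
Let $\Lambda^{-R}$ be the set of vertices at $\ell^1$-distance more than $R$ from the complement of $\Lambda$.

A \emph{potential} is a periodic family $\Phi=(\Phi_A)$, indexed by finite sets $A\subset\Z^d$, where $\Phi_A:\Omega_q\to\R$ depends only on the height differences in $A$. Functions which are not Lipschitz have infinite energy. All potentials are assumed to lie in the class $\mathcal S_\mathcal L+\mathcal W_\mathcal L$ of~\cite[Section~3]{LT}. This class contains the potentials of finite range, is stable under adding them, and its members satisfy $\sup_{x,\phi}\sum_{A\ni x}|\Phi_A(\phi)|<\infty$. Write
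\[
H^\Phi_\Lambda:=\sum_{A\cap\Lambda\neq\varnothing}\Phi_A,\qquad H_\Lambda^{0,\Phi}:=\sum_{A\subset\Lambda}\Phi_A.
\]
We call $\Phi$ \emph{submodular} if $\Phi_A(\phi\wedge\psi)+\Phi_A(\phi\vee\psi)\leq\Phi_A(\phi)+\Phi_A(\psi)$ for all $A$ and all $\phi,\psi\in\Omega_q$.

\subsection{The surface tension}

Let $\mu$ be a periodic probability measure on $\Omega_q$ modulo additive constants. Its \emph{slope} is the linear functional $u$ with $u(x)=\mu(\phi(x)-\phi(0))$ for $x\in\mathcal L$. Its \emph{specific free energy} is
\[
\mathcal H(\mu|\Phi):=\lim_{n\to\infty}n^{-d}\big(\mu(H^{0,\Phi}_{\Pi_n})-\operatorname{Ent}_n(\mu)\big),
\]
where $\operatorname{Ent}_n(\mu)$ is the Shannon entropy of the height differences in $\Pi_n$. The \emph{surface tension} $\sigma(u)$ is the infimum of $\mathcal H(\mu|\Phi)$ over measures of slope $u$. The interior of $\{\sigma<\infty\}$ is denoted by $U$, and its elements are the \emph{allowable} slopes. We use the following results, none of which assumes monotonicity.

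\begin{proposition}[{\cite[Sections 4, 6, 9, and 10]{LT}}]\label{prop:LT}
For any potential $\Phi$:
\begin{enumerate}
\item The set $U$ is bounded, nonempty, and depends only on $q$. The function $\sigma$ is convex, continuous on $\bar U$, and infinite elsewhere.
\item For $u\in U$ there are $c>0$ and $C<\infty$ with $q(x,y)\geq u(y-x)+c\|y-x\|_\infty-C$ for all $x,y$.
\item The infimum defining $\sigma(u)$ is attained for $u\in\bar U$. The slope and the specific free energy of a measure are the averages of those of its ergodic components.
\item The sum of $e^{-H^{0,\Phi}_{\Pi_n}}$ over $\{\phi\in\Omega_q(\Pi_n):\phi(0)=0\}$ is at most $e^{-n^d\min\sigma+o(n^d)}$.
\item If $\mu$ is ergodic with slope $u$, then almost surely $\osc_{\Pi_n}(\phi-u)=o(n)$.
\end{enumerate}
\end{proposition}

\section{The class of models under consideration}\label{sec:class}

\subsection{Cells and links}

A \emph{cell} is a pair $(x,h)\in\Z^d\times\Z$. It lies \emph{over} $x$, and $\phi$ \emph{contains} it if $\phi(x)\geq h$. Define
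\[
(y,k)\preceq(x,h)\iff h-k\geq q(y,x).
\]
The properties of $q$ make this a partial order. A height function is Lipschitz if and only if the cells it contains form a down-set. Cells over the same vertex are always comparable.

Write $\phi^x:=\phi+1_{\{x\}}$ and $\phi^{-x}:=\phi-1_{\{x\}}$. A \emph{flip} is a pair $(x,\phi)$ such that $\phi$ and $\phi^x$ are Lipschitz. Its \emph{cell} is $(x,\phi(x)+1)$. A \emph{square} is a triple $(x,y,\phi)$ such that $x\neq y$ and both $(x,\phi)$ and $(y,\phi)$ are flips. In that case $\phi^{xy}=\phi^x\vee\phi^y$ is also Lipschitz. For a function $F$ we write
\[
\partial F(x,\phi):=F(\phi^x)-F(\phi),\qquad
\partial_x\partial_yF(\phi):=F(\phi^{xy})-F(\phi^x)-F(\phi^y)+F(\phi).
\]

For $B$ finite and $\phi\in\Omega_q$, let $\Omega(B,\phi)$ be the set of Lipschitz functions which equal $\phi$ off $B$. It has at most $(2K+1)^{|B|}$ elements. Up to the values off $B$, it depends only on the values of $\phi$ in the layer of width $R$ around $B$.

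\begin{definition}[linked cells]
A cell is \emph{free} in $(B,\phi)$ if some but not all members of $\Omega(B,\phi)$ contain it. Two cells are \emph{linked} in $(B,\phi)$ if they are the ends of a sequence of free cells in which successive cells are comparable.
\end{definition}

\begin{lemma}\label{lem:slack}
Let $A$ be connected in the square lattice. If all cells $(x,h)$ with $x\in A$ and $|h-\phi(x)|\leq2K$ are free in $(B,\phi)$, then any two free cells over $A$ are linked.
\end{lemma}

\begin{proof}
For neighbors $x,y\in A$, the cells $(y,\phi(x)-q(y,x))$ and $(x,\phi(x))$ are comparable and free.
\end{proof}

For a box $B$ of side $\ell$, let $B^\circ$ be the set of vertices at $\ell^\infty$-distance at least $\ell/4$ from its complement.

\begin{lemma}\label{lem:flat}
For each $u\in U$ there is an $\alpha>0$ such that the following holds for all large $\ell$. If $B$ is a box of side $\ell$ and $\phi\in\Omega_q$ satisfies $\osc_B(\phi-u)\leq\alpha\ell$, then all cells $(x,h)$ with $x\in B^\circ$ and $|h-\phi(x)|\leq2\alpha\ell$ are free and linked to one another in $(B,\phi)$.
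\end{lemma}

\begin{proof}
Take $\alpha:=c/16$ with $c$ as in Proposition~\ref{prop:LT}(2). If $x\in B^\circ$ and $w$ lies in the layer of width $R$ around $B$, then
\[
\phi(w)+q(w,x)\geq\phi(x)+3\alpha\ell-O(1),\qquad \phi(w)-q(x,w)\leq\phi(x)-3\alpha\ell+O(1).
\]
By~\eqref{eq:kirszbraun}, the cells in question are free. Now apply Lemma~\ref{lem:slack}.
\end{proof}

\subsection{Linked perturbations}

Fix $\rho\in\mathbb N$, and write $B_z:=z+\{-\rho,\dots,\rho\}^d$. A \emph{perturbation} is a periodic family $W=(W_z)_{z\in\Z^d}$, where $W_z:\Omega_q\to\R$ depends only on the height differences in $B_z$. We regard it as a potential of finite range, and set $\|W\|:=\sup_{z,\phi}|W_z(\phi)|$.

\begin{definition}[linked perturbation]
We call $W$ \emph{$\rho$-linked} if, for every $z$ and every square $(x,y,\phi)$ with $\partial_x\partial_yW_z(\phi)\neq0$, the cells of the flips $(x,\phi)$ and $(y,\phi)$ are linked in $(B_z,\phi)$.
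\end{definition}

The $\rho$-linked perturbations form a vector space, and membership can be decided by checking finitely many cases.

\subsection{Trimmed measures}

Let $\Lambda\subset\Z^d$ be finite. We allow two kinds of boundary conditions. For \emph{free} boundary conditions, set $\X:=\Omega_q(\Lambda)$ and $H^\Phi:=H_\Lambda^{0,\Phi}$. For boundary conditions $\xi\in\Omega_q$, set $\X:=\Omega(\Lambda,\xi)$ and $H^\Phi:=H^\Phi_\Lambda$. In both cases we view $\X$ as a lattice of functions on $\Lambda$. If $B\subset\Lambda^{-R}$ and $\phi\in\X$, then $\Omega(B,\phi)$ is the set of members of $\X$ which equal $\phi$ off $B$.

A \emph{trimmed Hamiltonian} is a function on $\X$ of the form
\begin{equation}\label{eq:trimmed}
H(\phi)=H^\Phi(\phi)+\sum_{z:\,B_z\subset\Lambda^{-R}}W_z(\phi)+\sum_{x\in\Lambda}V_x(\phi(x)).
\end{equation}
The external fields $V_x:\Z\to\R$ must be $1$-Lipschitz for $x\in\Lambda^{-R}$. At the other vertices they may have any finite Lipschitz constant. If $e^{-H}$ is summable, then the probability measure proportional to it is called a \emph{trimmed measure}.

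\section{Main results}\label{sec:main}

\subsection{Relaxed monotonicity}

\begin{theorem}[FKG inequality]\label{thm:fkg}
Let $\Phi$ be submodular and $\rho\in\mathbb N$. There is an $\varepsilon=\varepsilon(\Phi,\rho)>0$ such that the following holds for every $\rho$-linked $W$ with $\|W\|\leq\varepsilon$ and every trimmed measure $\mu$.
\begin{enumerate}
\item We have $\Cov_\mu(F,G)\geq0$ for all bounded increasing $F,G:\X\to\R$.
\item For each $\ell$ there is a $c_\ell>0$, depending only on $\Phi$, $\rho$, and $\ell$, such that for any box $B\subset\Lambda^{-R}$ of side $\ell$ and any two cells $(x,h)$, $(y,k)$ over $B$,
\[
\Cov_\mu(1_{\phi(x)\geq h},1_{\phi(y)\geq k})\geq c_\ell\,\mu\big(\text{$(x,h)$ and $(y,k)$ are linked in $(B,\phi)$}\big).
\]
\end{enumerate}
\end{theorem}

In the remainder of this section, $\Phi$ and $W$ are as in Theorem~\ref{thm:fkg}. We also use $\preceq$ for stochastic domination.

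\begin{corollary}[comparison of boundary conditions]\label{cor:bc}
Let $\mu^\xi$ be the trimmed measure on $\Lambda$ with boundary conditions $\xi$ and no external field. If $\xi\leq\xi'$, then $\mu^\xi\preceq\mu^{\xi'}$.
\end{corollary}

\begin{theorem}[lattice condition after adding noise]\label{thm:noise}
Let $H$ be a bounded trimmed Hamiltonian with $V_x=0$ for $x\in\Lambda^{-R}$. For $Y\in\Z^\Lambda$, define
\[
p(Y):=\sum_{\phi\in\X}e^{-H(\phi)-\|Y-\phi\|_1}.
\]
Then $p(Y\wedge Y')\,p(Y\vee Y')\geq p(Y)\,p(Y')$ for all $Y,Y'\in\Z^\Lambda$.
\end{theorem}

\subsection{The surface tension}

\begin{theorem}[strict convexity]\label{thm:convex}
Let $\sigma$ be the surface tension of $\Phi+W$. If $g\leq\sigma$ is affine and $\{g=\sigma\}$ intersects $U$, then $\{g=\sigma\}$ is a single point. In particular, $\sigma$ is strictly convex on $U$.
\end{theorem}

No hypothesis on extremal slopes is needed. The next corollary follows from the results in~\cite[Subsections~4.1 and~4.2]{LT}, whose only additional input is strict convexity on $U$. We refer there for the mild conditions which make boundary data \emph{good}.

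\begin{corollary}[limit shapes]\label{cor:shape}
For each $u\in U$ there is an ergodic measure of slope $u$ with specific free energy $\sigma(u)$. It is a Gibbs measure for $\Phi+W$ if $\Phi$ has finite range. For any good approximation of a good boundary profile $(D,b)$, the rescaled height function in the untrimmed local Gibbs measure of $\Phi+W$ converges in probability to the unique minimizer of $\int_D\sigma(\nabla f)$ with boundary values $b$.
\end{corollary}

\section{The FKG inequality}\label{sec:fkg}

Throughout this section, $\Phi$ is submodular, $W$ is $\rho$-linked with $\|W\|\leq1$, and $\mu$ is a trimmed measure. Flips and squares are taken in $\X$, and $\mathbb F$ denotes the set of flips. Constants depend only on $\Phi$ and $\rho$, unless stated otherwise.

\subsection{The graph of flips}

We call two flips \emph{adjacent} in either of the following cases.
\begin{enumerate}
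\item They are $(x,\phi)$ and $(x,\phi^y)$ for a square $(x,y,\phi)$. Such flips are \emph{parallel}.
\item They are $(x,\phi)$ and $(y,\phi^x)$, where $y=x$ or $\phi^y\notin\X$. Such flips are \emph{consecutive}.
\end{enumerate}

\begin{lemma}\label{lem:graph}
\leavevmode
\begin{enumerate}
\item If $\phi\leq\psi$ in $\X$, then $\psi$ is reached from $\phi$ by a sequence of flips.
\item Let $B\subset\Lambda^{-R}$. Two flips within $\Omega(B,\phi)$ whose cells are linked in $(B,\phi)$ are joined by a path of adjacent flips within $\Omega(B,\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first statement, repeatedly add to $\phi$ a minimal cell among those contained in $\psi$ but not in $\phi$.

For the second, identify $\Omega(B,\phi)$ with the set of down-sets of the finite poset of free cells. A flip is then a pair $(I,c)$, where $I$ is a down-set and $c$ is minimal in its complement. Let $I_c$ be the set of free cells strictly below $c$. If $I\neq I_c$, then removing a maximal element of $I\smallsetminus I_c$ gives a parallel flip. Hence all flips with cell $c$ are joined to $(I_c,c)$. If $c'$ covers $c$, then $(I_{c'}\smallsetminus\{c\},c)$ and $(I_{c'},c')$ are consecutive. Finally, comparable free cells are joined by a chain of covering relations.
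\end{proof}

In particular, $\X$ is connected by flips, and $F$ is increasing if and only if $\partial F\geq0$.

\subsection{Local updates}

There is a constant $C_0$ such that $|\partial H(y,\phi)|\leq C_0$ for all flips with $y\in\Lambda^{-R}$. For such $y$, set $\kappa_y:=e^{-C_0}/4$. For all $y\in\Lambda$, define
\[
r_y^+(\phi):=\kappa_y\,e^{-\partial H(y,\phi)}\,1_{\phi^y\in\X},\qquad r_y^-(\phi):=\kappa_y\,1_{\phi^{-y}\in\X},
\]
where for $y\notin\Lambda^{-R}$ we choose $\kappa_y>0$ so small that, again, $r^\pm_y\leq1/4$. Let $Q_y$ be the Markov kernel which moves from $\phi$ to $\phi^{\pm y}$ with probability $r^\pm_y(\phi)$, and stays put otherwise. It is reversible for $\mu$, and
\begin{equation}\label{eq:dirichlet}
\mu\big(G\,(1-Q_y)F\big)=\sum_{\phi:\,(y,\phi)\in\mathbb F}\mu(\phi)\,r_y^+(\phi)\,\partial G(y,\phi)\,\partial F(y,\phi).
\end{equation}
The norm of a matrix is the supremum of its absolute row sums. Inequalities between matrices are entrywise.

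\begin{lemma}\label{lem:commute}
There are matrices $M_y$ indexed by $\mathbb F$, and constants $c_0>0$ and $C_1<\infty$, such that $\partial Q_yF=M_y\partial F$ for all $F$, and:
\begin{enumerate}
\item $\|M_y\|\leq2$, and all diagonal entries of $M_y$ are at least $1/2$.
\item If $e,e'$ are adjacent flips within $\Omega(B,\phi)$ for some $B\subset\Lambda^{-R}$, then $M_y(e,e')\geq c_0$ for some $y\in B$.
\item If $M_y(e,e')<0$, then $M_y(e,e')\geq-C_1\|W\|$. Moreover, in that case $e=(x,\phi)$ and $e'=(y,\phi)$, and their cells are linked in $(B_z,\phi)$ for some $B_z\subset\Lambda^{-R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega:=\partial F$ and $r^\pm:=r_y^\pm$, so that
\[
Q_yF(\phi)=F(\phi)+r^+(\phi)\,\omega(y,\phi)-r^-(\phi)\,\omega(y,\phi^{-y}).
\]
Terms with a vanishing coefficient are omitted. Fix a flip $(x,\phi)$. If $y=x$, then
\[
\partial Q_yF(x,\phi)=\big(1-r^+(\phi)-r^-(\phi^x)\big)\,\omega(x,\phi)+r^+(\phi^x)\,\omega(x,\phi^x)+r^-(\phi)\,\omega(x,\phi^{-x}).
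\]
If $y\neq x$, then $\partial Q_yF(x,\phi)=\omega(x,\phi)+\Delta^++\Delta^-$, where
\begin{align*}
\Delta^+&:=r^+(\phi^x)\,\omega(y,\phi^x)-r^+(\phi)\,\omega(y,\phi),\\
\Delta^-&:=r^-(\phi)\,\omega(y,\phi^{-y})-r^-(\phi^x)\,\omega(y,(\phi^x)^{-y}).
\end{align*}
If $\phi^y\notin\X$, then only the first term of $\Delta^+$ is present, and it involves a flip consecutive to $(x,\phi)$. Otherwise $(x,y,\phi)$ is a square. The increments of $F$ around it sum to zero, and so
\begin{equation}\label{eq:up}
\Delta^+=r^+(\phi^x)\big(\omega(x,\phi^y)-\omega(x,\phi)\big)+\big(r^+(\phi^x)-r^+(\phi)\big)\,\omega(y,\phi).
\end{equation}
Similarly, if $(\phi^x)^{-y}\notin\X$, then only the first term of $\Delta^-$ is present, and it involves a consecutive flip. Otherwise $\phi^{-y}=\phi\wedge(\phi^x)^{-y}\in\X$, and
\[
\Delta^-=\kappa_y\big(\omega(x,\phi^{-y})-\omega(x,\phi)\big).
\]
These formulas define $M_y$. The first two properties can be read off from them, with $c_0:=e^{-2C_0}/4$.

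The only entry which can be negative is the last coefficient in~\eqref{eq:up}. It equals $r^+(\phi)(e^{-\partial_x\partial_yH(\phi)}-1)$. Now $\partial_x\partial_yH^\Phi\leq0$ by submodularity, and the external fields do not contribute to $\partial_x\partial_yH$. A negative entry is therefore at least $-4|B_0|\,\|W\|$, and it requires $\partial_x\partial_yW_z(\phi)\neq0$ for a term of~\eqref{eq:trimmed}. The third property follows because $W$ is $\rho$-linked.
\end{proof}

\subsection{Updating along a random walk}

Let $\pi$ be the symmetric Markov kernel on $\Lambda$ which jumps to each neighbor in $\Lambda$ with probability $1/(4d)$, and stays put otherwise. For bounded $v:\Lambda\times\X\to\R$, define
\[
\bar v(y,\cdot):=\sum_{y'}\pi(y,y')\,v(y',\cdot),\qquad (Qv)(y,\cdot):=Q_y\,\bar v(y,\cdot).
\]
Then $\partial Qv=M\partial v$, where $M$ is the matrix indexed by $\Lambda\times\mathbb F$ with entries
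\[
M\big((y,e),(y',e')\big):=M_y(e,e')\,\pi(y,y').
\]
Write $M=P-N$ for its decomposition into positive and negative entries.

\begin{lemma}\label{lem:paths}
For each $\ell$ there are $k<\infty$ and $c>0$ with the following property. Let $B\subset\Lambda^{-R}$ be a box of side $\ell$, and let $e,e'$ be flips within $\Omega(B,\phi)$ whose cells are linked. Then for all $y\in B$ and all $y'$ in or adjacent to $B$,
\[
\sum_{j=1}^kP^j\big((y,e),(y',e')\big)\geq c.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:graph} there is a path of adjacent flips from $e$ to $e'$ within $\Omega(B,\phi)$. Its length may be bounded in terms of $\ell$. The walker can move to a neighboring vertex without changing the flip, with weight at least $1/(8d)$. When it stands at the vertex given by Lemma~\ref{lem:commute}(2), it can advance the flip along the path without moving, with weight at least $c_0/2$. Alternate between these two kinds of moves, and finally walk to $y'$.
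\end{proof}

The next lemma is the key step. It uses the factorization idea of~\cite{BH,Lorenz}.

\begin{lemma}\label{lem:resolvent}
There is an $\varepsilon>0$ such that $\|W\|\leq\varepsilon$ implies
\[
(1-M/8)^{-1}\geq D:=(1-P/16)^{-1}\geq0.
\]
\end{lemma}

\begin{proof}
Both inverses are given by convergent Neumann series, and $\|D\|\leq8/7$. Lemma~\ref{lem:commute}(3) and Lemma~\ref{lem:paths} provide constants $k$ and $C_2$ such that $N\leq C_2\|W\|\sum_{j=1}^kP^j$. Since $PD\leq16D$, we have $P^jD\leq16^{j-1}PD$. Hence
\[
ND\leq C_2\,16^k\,\|W\|\,PD\leq\tfrac12PD
\]
if $\varepsilon$ is small enough. The matrix $T:=(P/16-N/8)D$ is therefore nonnegative, and $\|T\|\leq2/7$. Now $1-M/8=(1-T)(1-P/16)$, and so $(1-M/8)^{-1}=D\sum_{j\geq0}T^j\geq D$.
\end{proof}

\subsection{Proofs of the correlation inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:fkg}]
Take $\varepsilon\leq1$ from Lemma~\ref{lem:resolvent}. View a bounded function $F$ on $\X$ as a function on $\Lambda\times\X$, and set
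\[
SF:=\sum_{j\geq0}8^{-j}Q^jF,\qquad\Gamma_yF:=\tfrac78\,SF(y,\cdot).
\]
The operator $\Gamma_y$ is a Markov kernel which preserves $\mu$: it applies local updates along a random walk of geometric length started at $y$. If $F$ is increasing, then
\begin{equation}\label{eq:monotone}
\partial SF=(1-M/8)^{-1}\partial F\geq D\,\partial F\geq0.
\end{equation}
Thus each $\Gamma_y$ preserves increasing functions. The same is then true for the semigroup generated by $\mathcal G:=\sum_{y\in\Lambda}(\Gamma_y-1)$. Write $F_t:=e^{t\mathcal G}F$. This Markov chain is irreducible and preserves $\mu$, so $F_t\to\mu(F)$ pointwise as $t\to\infty$.

The identity $SF=F+\frac18QSF$ gives $F-\frac78SF=\frac18(SF-QSF)$. Sum this over $y$. As $\pi$ is doubly stochastic, we obtain
\[
-\mathcal GF=\frac18\sum_{y\in\Lambda}(1-Q_y)\,\overline{SF}(y,\cdot).
\]
Let $F$ and $G$ be bounded and increasing. We have $\Cov_\mu(F,G)=\int_0^\infty\mu(-G\,\mathcal GF_t)\,dt$. Using~\eqref{eq:dirichlet}, \eqref{eq:monotone}, and $\pi(y,y)\geq1/2$, we deduce that
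\begin{equation}\label{eq:cov}
\Cov_\mu(F,G)\geq\frac1{16}\int_0^\infty\sum_{e=(y,\phi)\in\mathbb F}\mu(\phi)\,r^+_y(\phi)\,\partial G(e)\,(D\,\partial F_t)(y,e)\,dt.
\end{equation}
All terms are nonnegative, which proves the first statement.

For the second statement, take $F=1_{\phi(x)\geq h}$ and $G=1_{\phi(y)\geq k}$. The chain changes the height at $x$ at rate at most $\sum_{y'}\sum_{j\geq0}8^{-j-1}\pi^j(y',x)=1/7$. Therefore $\partial F_t(e')\geq1-2t/7\geq1/2$ for $t\leq1$ and for every flip $e'$ with cell $(x,h)$. Let $E$ be the event that the two cells are linked in $(B,\phi)$. If $\phi\in E$, then such a flip $e'$ exists within $\Omega(B,\phi)$. If moreover $e=(y,\phi)$ is a flip with cell $(y,k)$, then Lemma~\ref{lem:paths} bounds $(D\,\partial F_t)(y,e)$ from below for $t\leq1$. By~\eqref{eq:cov},
\[
\Cov_\mu(F,G)\geq c'_\ell\,\mu\big(\text{$\phi\in E$, and $(y,\phi)$ is a flip with cell $(y,k)$}\big).
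\]
The event $E$ depends only on $\phi$ off $B$. On this event, the cell $(y,k)$ is free, so some member of $\Omega(B,\phi)$ admits the required flip. The size of $\Omega(B,\phi)$ and the oscillation of $H$ on it are bounded in terms of $\ell$. That member thus has conditional probability bounded from below, and the statement follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bc}]
Let $\X$ and $\X'$ be the two state spaces, and suppose first that $\X\cap\X'\neq\varnothing$. Since $\Omega_q$ is a lattice, this intersection is an up-set of $\X$ and a down-set of $\X'$. On it, the ratio $\mu^{\xi'}/\mu^\xi$ is increasing: the terms of $W$ cancel and $\Phi$ is submodular. Two applications of Theorem~\ref{thm:fkg} give $\mu^\xi\preceq\mu^{\xi'}(\,\cdot\mid\X\cap\X')\preceq\mu^{\xi'}$.

In general, join the restrictions of $\xi$ and $\xi'$ to the $R$-neighborhood of $\Lambda$ by a sequence of flips. Extend each function in this sequence to $\Z^d$ by taking the minimum of $\xi'$ and its greatest extension. Preceded by $\xi$, these form an increasing sequence of boundary conditions ending at $\xi'$, in which successive state spaces intersect.
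\end{proof}

\section{The noisy surface}\label{sec:noise}

In this section, $H$ and $p$ are as in Theorem~\ref{thm:noise}, and $J:=-\log p$. Let $\mu_Y$ be the probability measure on $\X$ proportional to $e^{-H(\phi)-\|Y-\phi\|_1}$. This is a trimmed measure for every $Y\in\Z^\Lambda$.

\subsection{The lattice condition}

\begin{lemma}\label{lem:mixed}
The measure $\mu_Y$ is stochastically increasing in $Y$. For $x\neq y$ we have
\[
-\partial_x\partial_yJ(Y)\geq\tfrac12\Cov_{\mu_Y}\big(1_{\phi(x)\geq Y(x)+1},1_{\phi(y)\geq Y(y)+1}\big)\geq0.
\]
\end{lemma}

\begin{proof}
Raising $Y(x)$ by one multiplies the weight of $\phi$ by the increasing function
\[
F_x:=e^{-1}+(e-e^{-1})1_{\phi(x)\geq Y(x)+1}.
\]
The first claim thus follows from Theorem~\ref{thm:fkg}. The same theorem shows that the covariance $s$ in the statement lies in $[0,1/4]$. Finally,
\[
-\partial_x\partial_yJ(Y)=\log\frac{\mu_Y(F_xF_y)}{\mu_Y(F_x)\,\mu_Y(F_y)}\geq\log\big(1+(1-e^{-2})^2s\big)\geq s/2.\qedhere
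\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
Go from $Y\wedge Y'$ to $Y$ by unit increments at vertices $x_1,x_2,\dots$, and from $Y\wedge Y'$ to $Y'$ by unit increments at $y_1,y_2,\dots$. No vertex occurs in both lists. Let $Y_{ij}$ be obtained from $Y\wedge Y'$ by applying the first $i-1$ increments of the first list and the first $j-1$ of the second. By telescoping,
\begin{equation}\label{eq:telescope}
J(Y)+J(Y')-J(Y\wedge Y')-J(Y\vee Y')=\sum_{i,j}-\partial_{x_i}\partial_{y_j}J(Y_{ij}).
\end{equation}
Each term is nonnegative by Lemma~\ref{lem:mixed}.
\end{proof}

\subsection{Midpoints}

Suppose now that the boundary conditions are free, and that $H$ is invariant under adding constants. Then so is $J$. For $Y,Y'\in\Z^\Lambda$, write
\[
Y^-:=\lfloor(Y+Y')/2\rfloor,\qquad Y^+:=\lceil(Y+Y')/2\rceil.
\]
A submodular gradient function does not increase when a pair is replaced by its midpoints; see~\cite[Subsection~13.2]{LT}. We need a quantitative form of this fact.

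\begin{lemma}\label{lem:midpoint}
Let $m\in\mathbb N$, and define $\tilde f(x):=\operatorname{dist}(Y(x)-Y'(x),2m\Z)$. Then
\[
J(Y)+J(Y')-J(Y^-)-J(Y^+)\geq\sum_{x,y:\,\tilde f(x)\geq\tilde f(y)+2}\ \min_{Y^-\leq\hat Y\leq Y^-+m}\big(-\partial_x\partial_yJ(\hat Y)\big)\geq0.
\]
\end{lemma}

\begin{proof}
For $a\in\Z$, we may replace the pair $(Y,Y')$ by either of the pairs
\[
\big(Y\vee(Y'+a),\,(Y-a)\wedge Y'\big),\qquad\big(Y\wedge(Y'+a),\,(Y-a)\vee Y'\big).
\]
This preserves $Y+Y'$, and replaces $f:=Y-Y'$ by $a+|f-a|$ or $a-|f-a|$, respectively. Call these operations the upward and downward reflections at $a$. Each decreases $J(Y)+J(Y')$ by the sum~\eqref{eq:telescope} for the pair $(Y,Y'+a)$.

First alternate between upward reflections at $0$ and downward reflections at $m$. After finitely many steps the difference equals $\tilde f$. Then reflect downward at $a=m-1,m-2,\dots,1$. At the end the difference takes values in $\{0,1\}$, so the pair is $(Y^+,Y^-)$.

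Just before the reflection at $a$ in this second stage, we have $0\leq f\leq a+1$. Both $Y$ and $Y'+a$ then lie between $Y^-$ and $Y^-+m$, and so do all the functions $Y_{ij}$. Suppose that $\tilde f(x)\geq\tilde f(y)+2$. The values of $f$ at $x$ and $y$ do not change in the second stage until the reflection at $a=\tilde f(x)-1$. At that step $f(x)>a>f(y)$, and so the pair $(x,y)$ contributes a term to~\eqref{eq:telescope}.
\end{proof}

\section{Proof of strict convexity}\label{sec:convex}

We use the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec~\cite{KL}, in the following form.

\begin{theorem}[{\cite[Theorem~1.2]{HKS}}]\label{thm:PL}
Suppose that $f_1,f_2,f_3,f_4:\Z^N\to[0,\infty)$ satisfy $f_1(Y)f_2(Y')\leq f_3(Y^-)f_4(Y^+)$ for all $Y,Y'\in\Z^N$. Then $(\sum f_1)(\sum f_2)\leq(\sum f_3)(\sum f_4)$.
\end{theorem}

\subsection{Removing the tilt}

Let $g(u)=b_0+\sum_ib_iu(e_i)$ be as in Theorem~\ref{thm:convex}, and write $\mathcal C:=\{g=\sigma\}$. This set is compact and convex. Let $\Phi'$ be obtained from $\Phi+W$ by adding the term $-b_0/d-b_i(\phi(x+e_i)-\phi(x))$ for each edge $\{x,x+e_i\}$. The surface tension of $\Phi'$ is $\sigma-g$, whose minimum is zero.

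In $\Pi_n$, the new terms telescope to a constant plus linear fields at boundary vertices. Hence $H^{0,\Phi'}_{\Pi_n}$ differs by $O(n^{d-1})$ from a trimmed Hamiltonian $H_n$ for $\Phi$ and $W$, with free boundary conditions and with $V_x=0$ on $\Pi_n^{-R}$. This is why we allowed arbitrary fields at the boundary: it makes $\varepsilon$ independent of $g$. The function $H_n$ is invariant under adding constants, and $\|H_n\|_\infty=O(n^d)$. We apply Section~\ref{sec:noise} to $H_n$.

Let $\nu_n$ be the probability measure proportional to $e^{-H_n}$ on $\Omega_q(\Pi_n)$ modulo constants. Let $\eta$ be an independent i.i.d.\ field with $\mathbb P(\eta(x)=j)$ proportional to $e^{-|j|}$. Write $\mathbb P_n$ for the law of $\phi+\eta$ modulo constants, where $\phi\sim\nu_n$. We represent each class by its member with $Y(0)=0$. Then $\mathbb P_n(Y)$ is proportional to $p(Y)$.

\subsection{Attained slopes}

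For each $\ell$ and $n$, fix a family of $(1-o(1))n^d/\ell^d$ disjoint boxes of side $\ell$ in $\Pi_n^{-R}$, and call them \emph{blocks}. Let $A_n(u,C,\delta,\ell)$ be the set of $Y\in\Z^{\Pi_n}$ with $Y(0)=0$ such that:
\begin{enumerate}
\item $\|Y-\phi\|_1\leq Cn^d$ for some $\phi\in\Omega_q(\Pi_n)$,
\item $\osc_B(Y-u)\leq\delta\ell$ for all but a fraction $\delta$ of the blocks $B$.
\end{enumerate}
Call $u\in\mathcal C$ \emph{attained} if there is a $C$ such that, for every $\delta>0$ and all sufficiently large $\ell$,
\[
\log\mathbb P_n(A_n(u,C,\delta,\ell))=o(n^d)\qquad\text{as $n\to\infty$}.
\]
Since $q$ is integral, the midpoints of two Lipschitz functions are Lipschitz. It follows that, for $\delta\ell\geq1$,
\begin{equation}\label{eq:closure}
Y\in A_n(u_1,C,\delta,\ell),\ Y'\in A_n(u_2,C,\delta,\ell)\implies Y^\pm\in A_n\big(\tfrac{u_1+u_2}2,C+1,2\delta,\ell\big).
\end{equation}

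\begin{lemma}\label{lem:attained}
The attained slopes are dense in $\mathcal C$.
\end{lemma}

\begin{proof}
Let $u$ be an extreme point of $\mathcal C$. By Proposition~\ref{prop:LT}(3) there is a measure of slope $u$ with $\mathcal H(\cdot|\Phi')=0$. Almost all of its ergodic components have zero specific free energy. Their slopes therefore lie in $\mathcal C$, and they equal $u$ by extremality. Let $\mu$ be such a component. By Proposition~\ref{prop:LT}(4), the relative entropy of $\mu$ in $\Pi_n$ with respect to $\nu_n$ is $o(n^d)$. The same holds for the law $\mathbb Q_n$ of $\phi+\eta$, with $\phi\sim\mu$, relative to $\mathbb P_n$.

Since $\mathbb E|\eta(0)|<1$, the first condition in the definition of $A:=A_n(u,1,\delta,\ell)$ holds with $\mathbb Q_n$-probability tending to one. By Proposition~\ref{prop:LT}(5) and the exponential tails of $\eta$, each block violates the bound in the second condition with probability at most $\delta/4$ once $\ell$ is large. Markov's inequality gives $\mathbb Q_n(A)\geq1/2$ for large $n$. The relative entropy is at least $-\mathbb Q_n(A)\log\mathbb P_n(A)-\log2$, and so $u$ is attained.

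By Lemma~\ref{lem:midpoint} we have $p(Y)p(Y')\leq p(Y^-)p(Y^+)$. Apply Theorem~\ref{thm:PL} to the restrictions of $p$ to the sets in~\eqref{eq:closure}. This shows that the midpoint of two attained slopes is attained. Repeated midpoints of extreme points are dense in $\mathcal C$.
\end{proof}

\subsection{The gain from averaging two slopes}

\begin{proposition}\label{prop:gain}
Let $u_1,u_2\in U$ be distinct, and let $C<\infty$. There is a $\delta>0$ such that for every sufficiently large $\ell$, there is a $c>0$ for which
\[
p(Y)\,p(Y')\leq e^{-cn^d}\,p(Y^-)\,p(Y^+)
\]
for all large $n$, all $Y\in A_n(u_1,C,\delta,\ell)$, and all $Y'\in A_n(u_2,C,\delta,\ell)$.
\end{proposition}

\begin{proof}
Set $u:=(u_1+u_2)/2$, and let $\alpha$ be given by Lemma~\ref{lem:flat}. Choose $i$ such that $\beta:=|(u_1-u_2)(e_i)|>0$, and define
\[
\theta:=\min\Big\{\frac1{10},\frac{\alpha}{16\beta}\Big\},\qquad\delta:=\min\Big\{\frac18,\frac\alpha{20},\frac{\theta\beta}4\Big\},\qquad m:=\lfloor\alpha\ell/2\rfloor.
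\]

\emph{Step 1: most blocks are regular.} By~\eqref{eq:closure}, the function $Y^-$ is within $\ell^1$-distance $(C+1)n^d$ of a Lipschitz function. Bounding the normalizing constant of $\mu_{Y^-}$ from below by the weight of this function, we get
\[
\mu_{Y^-}\big(e^{\|\phi-Y^-\|_1/2}\big)\leq e^{2\|H_n\|_\infty+(C+1)n^d}\Big(\sum_{j\in\Z}e^{-|j|/2}\Big)^{n^d}.
\]
Jensen's inequality gives $\mu_{Y^-}(\|\phi-Y^-\|_1)\leq C'n^d$, with $C'$ independent of $\ell$ and $n$. Call a block $B$ \emph{regular} if
\[
\osc_B(Y-u_1)\leq\delta\ell,\qquad\osc_B(Y'-u_2)\leq\delta\ell,\qquad\mu_{Y^-}\Big(\sum_{x\in B}|\phi(x)-Y^-(x)|\Big)\leq8C'\ell^d.
\]
For large $n$, at least half of the blocks are regular. Fix a regular block $B$, and note that $\osc_B(Y^--u)\leq2\delta\ell$.

\emph{Step 2: the block contributes to the sum in Lemma~\ref{lem:midpoint}.} Take five vertices in $B^\circ$ on a line in direction $e_i$, with spacing $\lfloor\theta\ell\rfloor$. For large $\ell$, the values of $Y-Y'$ at these vertices are distinct, because $\beta\lfloor\theta\ell\rfloor>2\delta\ell$. They lie in an interval of length at most $4\theta\beta\ell+2\delta\ell\leq m$. On such an interval, the map $\operatorname{dist}(\cdot,2m\Z)$ is at most two-to-one. Thus $\tilde f$ takes at least three values on $B^\circ$, and there are $x,y\in B^\circ$ with $\tilde f(x)\geq\tilde f(y)+2$.

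\emph{Step 3: the contribution is bounded from below.} Suppose that $\phi$ is Lipschitz and that $|\phi-Y^-|\geq4\delta\ell$ at some vertex of $B$. The function $\phi-u$ is $2K$-Lipschitz. Therefore $|\phi-Y^-|\geq\delta\ell$ at all vertices of $B$ within $\ell^1$-distance $\delta\ell/(2K)$ of that vertex, and the sum of $|\phi-Y^-|$ over $B$ is at least a constant times $\ell^{d+1}$. By Markov's inequality,
\[
\mu_{Y^-}\big(\max\nolimits_B|\phi-Y^-|\geq4\delta\ell\big)\leq1/4
\]
for large $\ell$. Now let $Y^-\leq\hat Y\leq Y^-+m$. Lemma~\ref{lem:mixed} gives $\mu_{Y^-}\preceq\mu_{\hat Y}\preceq\mu_{Y^-+m}$, and the last measure is the first one shifted by $m$. With $\mu_{\hat Y}$-probability at least $1/2$ we thus have
\[
Y^--4\delta\ell\leq\phi\leq Y^-+m+4\delta\ell\qquad\text{on $B$}.
\]
On this event, $\osc_B(\phi-u)\leq m+10\delta\ell\leq\alpha\ell$, and $|\hat Y+1-\phi|\leq2\alpha\ell$ on $B$. By Lemma~\ref{lem:flat}, the cells $(x,\hat Y(x)+1)$ and $(y,\hat Y(y)+1)$ are then linked in $(B,\phi)$. Lemma~\ref{lem:mixed} and Theorem~\ref{thm:fkg}(2) yield
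\[
-\partial_x\partial_yJ(\hat Y)\geq c_\ell/4.
\]
The proposition follows from Lemma~\ref{lem:midpoint} by summing over the regular blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Suppose that $\mathcal C$ intersects $U$ and is not a single point. By Lemma~\ref{lem:attained}, the set $\mathcal C\cap U$ contains two distinct attained slopes $u_1$ and $u_2$. Choose a constant $C$ which works for both. Take $\delta$ from Proposition~\ref{prop:gain}, and then fix a large $\ell$. Write $A^j:=A_n(u_j,C,\delta,\ell)$, and apply Theorem~\ref{thm:PL} with
\[
f_1=p\,1_{A^1},\qquad f_2=p\,1_{A^2},\qquad f_3=f_4=e^{-cn^d/2}\,p\,1_{Y(0)=0}.
\]
We obtain $\mathbb P_n(A^1)\,\mathbb P_n(A^2)\leq e^{-cn^d}$ for all large $n$. This contradicts that both slopes are attained.

Finally, if $\sigma$ were affine on a segment in $U$, then any supporting affine function at the midpoint would equal $\sigma$ on the whole segment. Hence $\sigma$ is strictly convex on $U$.
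\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Two families of linked perturbations}

Fix finite sets $A\subset B$ with $A$ connected. For a nonzero integer $s$, let $\chi_s(\phi)$ be the indicator that some member of $\Omega(B,\phi)$ equals $\phi+s$ on $A$. This function depends only on the height differences in the $R$-neighborhood of $B$. Choose $\rho$ so large that $B_0$ contains this neighborhood.

\begin{proposition}\label{prop:examples}
The following functions satisfy the condition imposed on the term $W_0$ of a $\rho$-linked perturbation:
\begin{enumerate}
\item $\chi_1$ and $\chi_{-1}$, if $A=B=\{0\}$,
\item $w\,\chi_s\,\chi_{-s}$, where $s=2K+1$ and $w$ is any function of the height differences in $A$.
\end{enumerate}
The same holds around any other vertex.
\end{proposition}

\begin{proof}
Consider a square $(x,y,\phi)$ on which the mixed difference is nonzero. Then $x,y\in B_0$, so its four corners lie in $\Omega(B_0,\phi)$. Any two free cells over $A$ are linked in $(B_0,\phi)$. In the first case this is because they are comparable. In the second case, $\chi_s\chi_{-s}=1$ at one of the corners, and we apply Lemma~\ref{lem:slack} to that corner.

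By symmetry between $x$ and $y$, it now suffices to show that the cell of the flip $(x,\phi)$ is comparable to a free cell over $A$. This is clear if $x\in A$. Otherwise, one of the indicators, say $\chi_t$, satisfies $\chi_t(\psi)\neq\chi_t(\psi^x)$ for some $\psi\in\{\phi,\phi^y\}$.

Suppose that $t>0$. By~\eqref{eq:kirszbraun}, we have $\chi_t(\psi)=1$ if and only if $\psi(a)+t-\psi(z)\leq q(z,a)$ for all $a\in A$ and $z\notin B$. Hence $\chi_t(\psi^x)=1$, and $\psi(a)+t-\psi(x)-1=q(x,a)$ for some $a\in A$. The first fact shows that $(a,\psi(a)+t)$ is free, and the second that it lies above $(x,\psi(x)+1)$. If $t<0$, then in the same way $\chi_t(\psi)=1$ and $\psi(x)-\psi(a)-t=q(a,x)$ for some $a\in A$. The cell $(a,\psi(a)+t+1)$ is then free and lies below $(x,\psi(x)+1)$.
\end{proof}

\subsection{Flippable vertices and interacting dimers}

\begin{theorem}\label{thm:flippable}
Let $\Phi$ be submodular, and let
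\[
W_z(\phi):=\lambda_z^+\,1_{\phi^z\in\Omega_q}+\lambda_z^-\,1_{\phi^{-z}\in\Omega_q},
\]
with periodic coefficients of arbitrary signs. If the coefficients are sufficiently small, then all results of Section~\ref{sec:main} apply to $\Phi+W$.
\end{theorem}

\begin{proof}
This is the first case of Proposition~\ref{prop:examples}.
\end{proof}

For graph homomorphisms from $\Z^d$ to $\Z$, this perturbation counts local minima and maxima. Such functions fit the Lipschitz setting after an affine change of variables, as do the height functions of domino and lozenge tilings~\cite[Subsection~4.4]{LT}. For tilings, the height at a face of the dimer graph can be changed exactly when every second edge around that face is a dimer. Call such a face \emph{flippable}.

\begin{corollary}[interacting dimers]
Consider dimers on the square or hexagonal lattice, with positive periodic edge weights and a weight $e^\lambda$ for each flippable face. There is a $\lambda_0>0$ such that for all $\lambda\geq-\lambda_0$, the surface tension is strictly convex on the interior of the Newton polygon, and the conclusions of Corollary~\ref{cor:shape} hold.
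\end{corollary}

\begin{proof}
The energy of the edge weights is affine in the heights, hence submodular. For small $|\lambda|$, apply Theorem~\ref{thm:flippable}. For $\lambda\geq0$ the whole potential is submodular, and we take $W=0$. Indeed, the indicator that the height at $z$ can be raised equals $\min_y(\phi(y)+q(y,z)-\phi(z))$, where $y$ ranges over the neighboring faces. This function is supermodular, and the same applies to lowering.
\end{proof}

For $\lambda<0$ this model is not stochastically monotone. To see this, take two flips which together, but not separately, allow a third face to be raised. Performing one of them strictly decreases the conditional probability of the other.

\subsection{Arbitrary perturbations away from frozen patches}

Let $(w_z)$ be any periodic family, where $w_z$ is a function of the height differences in $z+A$ for a finite connected set $A$. Fix a box $B\supset A$. Say that $\phi$ is \emph{slack at} $z$ if it can be both raised and lowered by $2K+1$ on $z+A$, without changing it off $z+B$.

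\begin{theorem}
Let $\Phi$ be submodular, and set $W_z:=\lambda\,w_z\,1_{\text{$\phi$ is slack at $z$}}$. For $|\lambda|$ sufficiently small, depending on $\Phi$, $w$, and $B$, all results of Section~\ref{sec:main} apply to $\Phi+W$.
\end{theorem}

\begin{proof}
This is the second case of Proposition~\ref{prop:examples}.
\end{proof}

Under any ergodic measure with an allowable slope, the probability of being slack tends to one as $B$ grows through boxes centered at the origin. This follows from Lemma~\ref{lem:flat} and Proposition~\ref{prop:LT}(5). The theorem applies, for example, to $1$-Lipschitz functions with a weak penalty on those flat edges at which the surface is slack. It also applies to the five-vertex model with $r$ slightly below one. In that model, the affine piece of the surface tension disappears if the corner weight is charged only where the surface is slack.

\end{document}
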